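# The Mourre estimate is equivalent to local spectral deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelmann, Møller and Rasmussen proved that a Mourre estimate for an analytic pair $(H,A)$ pushes the essential spectrum of $H_\theta=e^{i\theta A}He^{-i\theta A}$ below an embedded eigenvalue. We prove the converse: if the essential spectrum has receded from a real energy for a single complex $\theta$, then the Mourre estimate holds there, with the same $A$. We also show that the essential spectrum recedes at exactly the rate given by the optimal Mourre constant, and we obtain bounds valid for non-small $\theta$. No invariance of the domain of $H$ is needed. As an application, persistent embedded eigenvalues and their eigenvectors are analytic in a perturbation parameter, which settles a question left open by the same authors.

## 1. Introduction

Let $H$ and $A$ be self-adjoint operators on an infinite-dimensional separable Hilbert space $\mathcal H$. The inner product is linear in its second argument. Write $R(z)=(H-z)^{-1}$ and $\mathbb C^+=\{\operatorname{Im}z>0\}$. For real $s$, write $X_s=e^{isA}Xe^{-isA}$.

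### 1.1. Previous results

For dilation analytic Schrödinger operators, the essential spectrum of $H_\theta$ was computed by Aguilar–Combes [AC] and Balslev–Combes [BC], and for form perturbations by Simon [S]. In the abstract theory of Hunziker and Sigal [HS], the recession of the essential spectrum is a hypothesis.

The best abstract criterion for this hypothesis that I know is due to Engelmann, Møller and Rasmussen [EMR, Theorem 2.13]. They assume that:

- $e^{isA}$ preserves $D(H)$, and $H_s$ extends to an analytic family of type (A) on $D(H)$;
- $\lambda$ is an eigenvalue of $H$;
- a Mourre estimate [M] holds at $\lambda$ with constant $e>0$.

They conclude that for some $e'\in(0,e]$, some $\delta>0$ and all small $t>0$, the operator $H_{it}$ has no essential spectrum in
$$\{|\operatorname{Re}z-\lambda|<\delta,\ \operatorname{Im}z>-e't/2\}.$$
They deduce that perturbed embedded eigenvalues have Puiseux expansions, and leave open whether fractional powers occur [EMR, Theorem 2.19 and Remark 2.20].

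This result is one-sided, and I know of no earlier converse. A converse does not follow from the expansion $H_{it}=H-it\cdot i[H,A]+O(t^2)$ alone. That expansion produces approximate eigenvectors, and for a non-normal operator these need not indicate nearby spectrum.

### 1.2. Setting

Let $\mathcal D=\bigcup_n\operatorname{Ran}\mathbf 1_{[-n,n]}(A)$. For every complex $\theta$, this space is a core for $e^{i\theta A}$ and is mapped bijectively onto itself by it. We assume throughout:

**(H1)** $H\in C^1(A)$, that is, $s\mapsto R(i)_s$ is strongly $C^1$.

**(H2)** There are $z_0\in\mathbb C^+$, $r>0$ and $M<\infty$ such that
$$|\langle e^{-rA}u,R(z_0)e^{rA}u'\rangle|\le M\|u\|\|u'\|\qquad(u,u'\in\mathcal D).$$

Both hold whenever $s\mapsto R(i)_s$ is analytic near $0$. In particular, they hold under the assumptions of [EMR].

By (H1) and [ABG, Theorem 6.2.10], $B=i[H,A]$ extends to a bounded symmetric form on $D(H)$, and
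$$\partial_sR(z)_s\big|_{s=0}=R(z)BR(z)\qquad(z\notin\mathbb R).\tag{1}$$
For $\lambda\in\mathbb R$ put $E_\delta=\mathbf 1_{(\lambda-\delta,\lambda+\delta)}(H)$. The *optimal Mourre constant* [ABG, §7.2] is
$$\rho(\lambda)=\sup\{a\in\mathbb R:\ E_\delta BE_\delta\ge aE_\delta+K\text{ for some }\delta>0\text{ and compact }K=K^*\}.$$
It lies in $(-\infty,\infty]$ and is finite exactly on the essential spectrum of $H$. A Mourre estimate holds at $\lambda$ if and only if $\rho(\lambda)>0$.

By Lemma 1 below, $s\mapsto R(z_0)_s$ has a holomorphic extension $Q(\theta)$ to a strip $-r'<\operatorname{Im}\theta<r$, with $r'>0$. Put
$$L(z,\theta)=1-(z-z_0)Q(\theta),\qquad R(z,\theta)=Q(\theta)L(z,\theta)^{-1},$$
and, for $0\le t<r$,
$$\sigma(H_{it})=\{z:L(z,it)\text{ is not invertible}\},\qquad \Sigma_t=\{z:L(z,it)\text{ is not Fredholm}\}.$$
These are the resolvent, spectrum and Fredholm essential spectrum of $H_\theta=z_0+Q(\theta)^{-1}$. If $Q(\theta)$ is not injective, $H_\theta$ is a linear relation; the proofs use only $Q$ and $L$. Since $H_{s+it}$ is unitarily equivalent to $H_{it}$, it suffices to consider imaginary $\theta$.

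Let $\Omega_t$ be the component of $\mathbb C^+\setminus\Sigma_t$ containing $z_0$. We call $\lambda\in\mathbb R$ **uncovered at $t$** if $\lambda\in\overline{\Omega_t}\setminus\Sigma_t$. In that case a small disc about $\lambda$ misses $\Sigma_t$, and its upper half lies in $\Omega_t$. This is the property that spectral deformation arguments require.

### 1.3. Results

**Theorem A (equivalence).** *For $\lambda\in\mathbb R$ the following are equivalent.*

*(a) $\rho(\lambda)>0$.*

*(b) $\lambda$ is uncovered at some $t\in(0,r)$.*

*(c) $\lambda$ is uncovered at all sufficiently small $t>0$.*

*Suppose these hold, and let $0<a<\rho(\lambda)$ and $Y>1$. Then there are $\delta,t_1>0$ such that, for $0<t\le t_1$, the window*
$$W_t=\{|\operatorname{Re}z-\lambda|<\delta,\ -at<\operatorname{Im}z<Y\}\tag{2}$$
*contains no point of $\sigma(H_{it})$ except possibly $\lambda$. The point $\lambda$ lies in $\sigma(H_{it})$ if and only if it is an eigenvalue of $H$. It is then a semisimple eigenvalue of $H_{it}$ of the same finite multiplicity.*

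**Theorem B (exact rate).** *Let $\lambda\in\mathbb R$. No sign is assumed for $\rho(\lambda)$ in (i) and (ii).*

*(i) If $t_n\downarrow0$, $z_n\in\Sigma_{t_n}$ and $z_n\to\lambda$, then $\liminf(-\operatorname{Im}z_n/t_n)\ge\rho(\lambda)$.*

*(ii) If $\rho(\lambda)<\infty$, then for every $s\in\mathbb R$,*
$$\operatorname{dist}\big(\lambda-(s+i)t\rho(\lambda),\,\Sigma_t\big)=o(t)\qquad(t\downarrow0).$$

*(iii) If $\rho(\lambda)\ge0$, then*
$$\lim_{t\downarrow0}\frac{\operatorname{dist}(\lambda,\Sigma_t)}{t}=\rho(\lambda).$$

**Theorem C (non-small deformations).** *Let $0<t<r$.*

*(i) If $\lambda\in\mathbb R$, $\eta>0$ and $\lambda+i\eta\in\Omega_t$, then*
$$\operatorname{dist}(\lambda+i\eta,\Sigma_t)\le\eta\,e^{t\rho(\lambda)/\eta}.$$

*(ii) If $\Sigma_t\cap\mathbb C^+=\emptyset$, then $\rho\ge0$ on $\mathbb R$, and for every $\tau\in(0,t)$,*
$$\Sigma_\tau\cap\overline{\mathbb C^+}=\{\lambda\in\mathbb R:\rho(\lambda)=0\}.$$

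Theorem A contains the result of [EMR] quoted above. Under their hypotheses, the part of their window with $\operatorname{Im}z\ge Y$ is free of spectrum for small $t$ by a Neumann series [EMR, Proposition 2.6]. They define the essential spectrum as the spectrum minus the discrete spectrum. That set contains $\Sigma_t$ and, by Theorem A, misses $W_t$. So B(ii) and B(iii) also hold with their definition.

The main new statements are the implication (b)⇒(a), Theorem B(ii)–(iii), and Theorem C. In the known direction, the type (A) and eigenvalue assumptions are removed. Also, $e'/2$ is replaced by any $a<\rho(\lambda)$, and by B(ii) no $a>\rho(\lambda)$ is possible.

**Theorem D (analytic eigenvalues and eigenvectors).** *Let $H(\xi)$, for real $\xi$ near $0$, be self-adjoint operators satisfying (H1) and (H2) with the same $A,z_0,r$. Fix $t\in(0,r)$. Assume that $\xi\mapsto Q_\xi(it)$ is real analytic in norm and that $\lambda_0$ is uncovered at $t$ for $H(0)$.*

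*Then there are $\delta>0$, an open interval $J\ni0$, an integer $m\ge0$, and real analytic maps $\lambda_j:J\to\mathbb R$ and $\psi_j:J\to\mathcal H$, $1\le j\le m$, such that:*

- *$\lambda_j(0)=\lambda_0$;*
- *for all $\xi\in J$, the $\psi_j(\xi)$ are orthonormal and $H(\xi)\psi_j(\xi)=\lambda_j(\xi)\psi_j(\xi)$;*
- *for $\xi\ne0$, their span contains every eigenvector of $H(\xi)$ with eigenvalue in $(\lambda_0-\delta,\lambda_0+\delta)$.*

By Theorem A, this applies in the setting of [EMR, Theorem 2.19], with $z_0=i$ and $t=\operatorname{Im}\theta_0$ small. Thus fractional powers never occur there, and the branches on the two sides of the unperturbed parameter match. For factored perturbations $T+\kappa B^*A$, Howland [Ho] proved that persistent eigenvalues are analytic, and the Puiseux argument in §7 is his.

## 2. Preliminaries

Write $S_t=\{0\le\operatorname{Im}\theta\le t\}$.

**Lemma 1.** *For some $r'>0$, the map $s\mapsto R(z_0)_s$ extends to a holomorphic $\mathcal B(\mathcal H)$-valued function $Q$ on $-r'<\operatorname{Im}\theta<r$. It satisfies $Q(\theta+s)=Q(\theta)_s$ for real $s$.*

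*Proof.* For $u,u'\in\mathcal D$, the function
$$\theta\mapsto\langle e^{-i\bar\theta A}u,R(z_0)e^{-i\theta A}u'\rangle$$
is entire and bounded on horizontal strips. By (H2) and the three lines theorem, it is bounded on $S_r$ by $C\|u\|\|u'\|$. These forms therefore define a bounded family $Q(\theta)$ on $S_r$. It is holomorphic in the interior and satisfies $Q(\theta+s)=Q(\theta)_s$.

By (H1), $Q$ is norm continuous on $\mathbb R$. Let $\mu_t$ be the harmonic measure of $S_r$ at $it$. The Poisson formula, applied to matrix elements, gives
$$\|Q(it)-Q(0)\|\le\sup_{|s|\le\varepsilon}\|Q(s)-Q(0)\|+2C\mu_t(\partial S_r\setminus[-\varepsilon,\varepsilon]).$$
Hence $Q(it)\to Q(0)$ in norm as $t\downarrow0$. By covariance, $Q$ is norm continuous up to $\mathbb R$.

The operator $L(\bar z_0,0)=(H-\bar z_0)R(z_0)$ is invertible. So $L(\bar z_0,\theta)$ is invertible on some strip $0\le\operatorname{Im}\theta<r'$. There $\widetilde Q(\theta)=Q(\theta)L(\bar z_0,\theta)^{-1}$ is continuous, and it is holomorphic in the interior. On $\mathbb R$ we have $\widetilde Q(s)=R(\bar z_0)_s=Q(s)^*$. By Morera's theorem, $\theta\mapsto\widetilde Q(\bar\theta)^*$ continues $Q$ across $\mathbb R$. ∎

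We will use three immediate consequences.

**(F1)** $L(z,\theta+s)=L(z,\theta)_s$ for real $s$.

**(F2)** A compact subset of $\mathbb C\setminus\mathbb R$ misses $\sigma(H_{it})$ for small $t$. For non-real $z$, the function $R(\cdot,\cdot)$ is jointly holomorphic near $(z,0)$, and $\partial_\theta R(z,0)=R(z)BR(z)$ by (1).

**(F3)** If $L(z_1,\theta)$ is invertible, then $1-(z-z_1)R(z_1,\theta)=L(z,\theta)L(z_1,\theta)^{-1}$.

Let $\pi:\mathcal B(\mathcal H)\to\mathcal C$ be the quotient map onto the Calkin algebra. By Atkinson's theorem, $X$ is Fredholm if and only if $\pi X$ is invertible. For a state $\omega$ on $\mathcal C$ we write $\omega(X)$ for $\omega(\pi X)$.

Fix $\lambda\in\mathbb R$ and put $b=E_1BE_1$, a bounded operator. Let $\mathcal S_\lambda$ be the set of states on $\mathcal C$ with $\omega(E_\delta)=1$ for all $\delta>0$.

**Lemma 2.** *We have $\rho(\lambda)=\min\{\omega(b):\omega\in\mathcal S_\lambda\}$, where $\min\emptyset=\infty$. For $\omega\in\mathcal S_\lambda$, bounded $X$, bounded continuous $f,g$, and non-real $z,z'$,*
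$$\omega(f(H)Xg(H))=f(\lambda)g(\lambda)\,\omega(X),\qquad\omega(R(z)BR(z'))=\frac{\omega(b)}{(\lambda-z)(\lambda-z')}.\tag{3}$$

*Proof.* By Cauchy–Schwarz, $\omega(X)=\omega(E_\delta XE_\delta)$ for all $\delta$. Since $\|(f(H)-f(\lambda))E_\delta\|\to0$, the first identity follows. The second follows from the first and $E_1R(z)BR(z')E_1=R(z)bR(z')$. Applying $\omega$ to the inequalities that define $\rho(\lambda)$ gives $\omega(b)\ge\rho(\lambda)$.

Suppose $\rho(\lambda)<\infty$. Then every $E_\delta$ has infinite rank. For $\delta\le1$, let $m_\delta$ be the bottom of the spectrum of $\pi(E_\delta bE_\delta)$ in the unital $C^*$-algebra $\pi(E_\delta)\mathcal C\pi(E_\delta)$. The negative part of $E_\delta bE_\delta-m_\delta E_\delta$ is compact, so $m_\delta\le\rho(\lambda)$.

Choose a state $\omega_\delta$ on $\mathcal C$ with $\omega_\delta(E_\delta)=1$ and $\omega_\delta(b)=m_\delta$. Any weak-$*$ cluster point $\omega$ as $\delta\downarrow0$ lies in $\mathcal S_\lambda$ and satisfies $\omega(b)\le\rho(\lambda)$. ∎

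## 3. Proof of Theorem B(i)

We use the approximate eigenvector idea of [EMR, Proposition 2.12], applied to the Cayley transform in the Calkin algebra.

After a translation, $\lambda=0$. Put $c(z)=(z+i)/(z-i)$ and $U=c(H)$. For small $t$, put $U(t)=1+2iR(i,it)$. The operator $T=R(-i)BR(i)$ is bounded and self-adjoint. By (F2) and $R(i)=UR(-i)$, we have $U(t)=U(1-2tT)+O(t^2)$. Hence
$$U(t)^*U(t)=1-4tT+O(t^2),\qquad U(t)U(t)^*=1-4tUTU^*+O(t^2).\tag{4}$$

By (F3),
$$U(t)-c(z)=\frac{-2i}{z-i}L(z,it)L(i,it)^{-1}.$$
So $x_n=\pi U(t_n)-c(z_n)$ is not invertible for large $n$. Then one of $x_n^*x_n$ and $x_nx_n^*$ is not invertible, and some state $\omega_n$ vanishes on it. Pass to a subsequence along which the same alternative occurs and $-\operatorname{Im}z_n/t_n$ tends to its lower limit. Put $T'=T$ in the first case and $T'=UTU^*$ in the second.

By Cauchy–Schwarz, $\omega_n(x_n)=0$. Therefore $\omega_n(U(t_n))=c(z_n)$, and $\omega_n$ takes the value $|c(z_n)|^2$ on the corresponding product in (4). Since $|c(z)|^2=1+4\operatorname{Im}z/|z-i|^2$, we get
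$$-\operatorname{Im}z_n/t_n=|z_n-i|^2\big(\omega_n(T')+O(t_n)\big).$$

Let $\omega$ be a weak-$*$ cluster point of $(\omega_n)$. Then $\omega(U)=c(0)=-1$, so $\omega$ vanishes on
$$(U+1)^*(U+1)=4H^2(H^2+1)^{-1}.$$
This operator dominates a positive multiple of $1-E_\delta$ for each $\delta$, so $\omega\in\mathcal S_0$. By Lemma 2, the lower limit equals $\omega(T')=\omega(b)\ge\rho(0)$. ∎

We record a consequence.

**(W)** *For every real $a<\rho(\lambda)$ and every $Y>0$, there are $\delta,t_1>0$ such that the window (2) misses $\Sigma_t$ for $0<t\le t_1$.*

Otherwise there are $t_n\downarrow0$ and $z_n\in\Sigma_{t_n}$ with $\operatorname{Re}z_n\to\lambda$ and $-at_n<\operatorname{Im}z_n<Y$. By (F2), $z_n\to\lambda$. This contradicts B(i).

## 4. From the spectrum to the commutator

The idea is to let the spectral parameter depend holomorphically on $\theta$. The maximum principle then turns the absence of spectrum into a resolvent bound with an exact constant. Differentiating that bound at $\theta=0$ gives the Mourre estimate. The two steps are modelled on the continuity principle for analytic discs and on Hopf's boundary lemma.

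Fix $t\in(0,r)$. For a unital Banach algebra $\mathcal X$, let $\mathcal A_t(\mathcal X)$ be the Banach algebra of bounded continuous maps $S_t\to\mathcal X$ that are holomorphic in the interior, with the supremum norm. By Phragmén–Lindelöf, this norm equals the supremum over the two boundary lines. Put
$$\mathcal P_t=\big\{\phi\in\mathcal A_t(\mathbb C):\ \operatorname{Im}\phi\ge0\text{ on }\mathbb R,\ \ \overline{\phi(\mathbb R+it)}\cap\Sigma_t=\emptyset\big\},$$
where the bar denotes closure. Call $\phi$ **$t$-admissible** if a continuous path in $\mathcal P_t$ joins it to the constant $z_0$. Constants in $\Omega_t$ are $t$-admissible.

**Lemma 3.** *If $\phi$ is $t$-admissible, then $\theta\mapsto\pi L(\phi(\theta)+i\varepsilon,\theta)$ is invertible in $\mathcal A_t(\mathcal C)$ for all small $\varepsilon>0$. If $\phi$ is a constant in $\Omega_t$, this also holds for $\varepsilon=0$.*

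*Proof.* Let $(\phi_\mu)_{0\le\mu\le1}$ be a path in $\mathcal P_t$ from $z_0$ to $\phi$. The distance from $\phi_\mu(\mathbb R+it)$ to $\Sigma_t$ is positive and continuous in $\mu$. So the closure $\Gamma$ of $\bigcup_\mu\phi_\mu(\mathbb R+it)$ is compact and misses $\Sigma_t$. Choose $\varepsilon_0>0$ such that $\Gamma+i[0,\varepsilon_0]$ misses $\Sigma_t$ and $\varepsilon_0\sup_{S_t}\|Q\|<1$.

Fix $\varepsilon\in(0,\varepsilon_0]$ and put $\ell_\mu(\theta)=\pi L(\phi_\mu(\theta)+i\varepsilon,\theta)$. This is a continuous path in $\mathcal A_t(\mathcal C)$, and $\ell_0=1-i\varepsilon\pi Q$ is invertible.

On the lower boundary line, $\phi_\mu+i\varepsilon$ stays in a compact subset of $\mathbb C^+$. On the upper line it stays in $\Gamma+i\varepsilon$. By (F1), $\ell_\mu(\theta)$ is therefore invertible for $\theta\in\partial S_t$, with $\|\ell_\mu(\theta)^{-1}\|\le C$ uniformly in $\mu$ and $\theta$.

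If $\ell_\mu$ is invertible in $\mathcal A_t(\mathcal C)$, the maximum principle gives $\|\ell_\mu^{-1}\|\le C$. Then $\ell_{\mu'}$ is invertible whenever $\|\ell_{\mu'}-\ell_\mu\|<1/C$. Finitely many such steps lead from $\mu=0$ to $\mu=1$.

For the last assertion, repeat the argument with $\varepsilon=0$ and a path of constants in $\Omega_t$. ∎

**Proposition 4.** *Let $\phi$ be $t$-admissible. Suppose that $\phi(i\tau)=\lambda-iv\tau+o(\tau)$ as $\tau\downarrow0$, with $\lambda,v\in\mathbb R$. Then $\rho(\lambda)\ge v$.*

*Proof.* We may assume $\rho(\lambda)<\infty$. With $\Gamma$ and $\varepsilon_0$ as above, and $0<\varepsilon\le\varepsilon_0$, put
$$F(\theta)=\pi Q(\theta)\,\big[\pi L(\phi(\theta)+i\varepsilon,\theta)\big]^{-1}.$$
By Lemma 3, $F\in\mathcal A_t(\mathcal C)$. For real $s$ we have $F(s)=\pi(R(\phi(s)+i\varepsilon)_s)$, so $\|F(s)\|\le1/\varepsilon$. On $\mathbb R+it$ we have $\|F\|\le M'$ with $M'$ independent of $\varepsilon$, by (F1) and the compactness of $\Gamma+i[0,\varepsilon_0]$.

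Fix $\varepsilon$ so small that $M'\le1/\varepsilon$. The maximum principle gives
$$\|F(\theta)\|\le1/\varepsilon\qquad(\theta\in S_t).\tag{5}$$

Write $R=R(\lambda+i\varepsilon)$. By (F2), as $\tau\downarrow0$,
$$F(i\tau)=\pi\big(R+i\tau(RBR-vR^2)\big)+o(\tau).$$
Choose $\omega\in\mathcal S_\lambda$ with $\omega(b)=\rho(\lambda)$. By (3), $\omega(R)=i/\varepsilon$, $\omega(R^2)=-1/\varepsilon^2$ and $\omega(RBR)=-\rho(\lambda)/\varepsilon^2$. Thus
$$\omega(F(i\tau))=\frac i\varepsilon\Big(1-\frac{\tau(\rho(\lambda)-v)}\varepsilon\Big)+o(\tau).$$
By (5), this forces $\rho(\lambda)\ge v$. ∎

**Proof of Theorem C(i).** Let $d=\operatorname{dist}(\lambda+i\eta,\Sigma_t)$. Take any real $v$ with $\eta e^{vt/\eta}<d$, and put
$$\phi_\mu(\theta)=\lambda+i\eta\big(1-\mu e^{-iv\theta/\eta}\big),\qquad0\le\mu\le1.$$
On $\mathbb R$ we have $\operatorname{Im}\phi_\mu\ge0$. On $\mathbb R+it$ we have $|\phi_\mu-\lambda-i\eta|\le\eta e^{vt/\eta}<d$. So this is a path in $\mathcal P_t$ starting at a constant in $\Omega_t$, and $\phi_1$ is $t$-admissible.

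Since $\phi_1(i\tau)=\lambda-iv\tau+O(\tau^2)$, Proposition 4 gives $\rho(\lambda)\ge v$. Take the supremum over $v$. ∎

**Proof of (b)⇒(a) in Theorem A.** For small $\eta>0$ we have $\lambda+i\eta\in\Omega_t$ and
$$\operatorname{dist}(\lambda+i\eta,\Sigma_t)\ge\operatorname{dist}(\lambda,\Sigma_t)-\eta>\eta.$$
Theorem C(i) gives $\rho(\lambda)>0$. ∎

**Proof of Theorem C(ii).** Here $\Omega_t=\mathbb C^+$ and $\operatorname{dist}(\lambda+i,\Sigma_t)\ge1$ for every real $\lambda$. So $\rho\ge0$ by C(i). By Lemma 3, $\Sigma_\tau\cap\mathbb C^+=\emptyset$ for $0<\tau\le t$. A real $\lambda\notin\Sigma_\tau$ is therefore uncovered at $\tau$, and hence $\rho(\lambda)>0$.

Conversely, let $\rho(\lambda)>0$ and $0<\tau<t$. By Lemma 3, $F(\theta)=\pi Q(\theta)[\pi L(\lambda+i,\theta)]^{-1}$ belongs to $\mathcal A_t(\mathcal C)$. The identity (F3), read in $\mathcal C$, shows that the spectral radius of $F(i\tau)$ is
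$$q(\tau)=1/\operatorname{dist}(\lambda+i,\Sigma_\tau).$$
We have $q(t)\le1$. By (W), there is $\tau_0\in(0,\tau)$ with $\lambda\notin\Sigma_{\tau_0}$. Since $\Sigma_{\tau_0}$ is closed and misses $\mathbb C^+$, it follows that $q(\tau_0)<1$.

Write $\tau=\alpha\tau_0+(1-\alpha)t$ with $0<\alpha<1$. By (F1), $\|F(\theta)^n\|$ depends only on $\operatorname{Im}\theta$. Apply the three lines theorem to $F^n$, take $n$-th roots and let $n\to\infty$. This gives
$$q(\tau)\le q(\tau_0)^\alpha q(t)^{1-\alpha}<1.$$
Hence $\lambda\notin\Sigma_\tau$. ∎

## 5. Proof of Theorem B(ii) and (iii)

Take $\lambda=0$ and write $\rho=\rho(0)$. Suppose that (ii) fails for $s=s_0$. Then there are $\gamma>0$ and $t_n\downarrow0$ such that $t_n^{-1}\Sigma_{t_n}$ misses the open disc $\Delta$ of radius $\gamma$ about $w_0=-\rho(s_0+i)$. Put
$$G=\Delta\cup\{\operatorname{Im}w>-\rho\}.$$
By B(i), each compact subset of $G$ misses $t_n^{-1}\Sigma_{t_n}$ for large $n$. Also $G+i[0,\infty)\subset G$, because $\operatorname{Im}w_0=-\rho$. We use the disc $\Delta$ to produce a Mourre constant larger than $\rho$.

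**Step 1.** *There is $g\in\mathcal A_1(\mathbb C)$, holomorphic near $0$, such that*
$$\operatorname{Im}g\ge0\text{ on }\mathbb R,\qquad g(0)=0,\qquad v:=-g'(0)\in(\rho,\infty),\qquad\overline{g(\mathbb R+i)}\subset G.$$

Choose $\nu>0$ with $|\rho|\nu<\gamma/2$. For $0<\beta<\pi/2$ put
$$h(\zeta)=\tanh(\beta(\zeta-s_0))+\tanh(\beta s_0).$$
Then $h\in\mathcal A_1(\mathbb C)$ is real on $\mathbb R$, with $h(0)=0$ and $h'(0)=\beta/\cosh^2(\beta s_0)$. For $|s-s_0|\ge\nu$,
$$\operatorname{Im}h(s+i)=\frac{\sin2\beta}{\cosh(2\beta(s-s_0))+\cos2\beta}\le\frac{\sin2\beta}{\cosh(2\beta\nu)-1}=:m.$$
As $\beta\uparrow\pi/2$, we have $m\to0$, while $h'(0)$ has a positive limit. Fix $\beta$ with $0<2m<h'(0)$.

For $\kappa,N>0$ put $\alpha=\rho-2\kappa m$ and
$$g(\zeta)=iN\big(1-e^{-i\alpha\zeta/N}\big)-\kappa h(\zeta).$$
Then $g\in\mathcal A_1(\mathbb C)$, $\operatorname{Im}g\ge0$ on $\mathbb R$, $g(0)=0$, and $-g'(0)=\rho+\kappa(h'(0)-2m)>\rho$.

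As $N\to\infty$, uniformly for $|s-s_0|\le\nu$,
$$g(s+i)\to-\rho(s+i)+\kappa\big(2m(s+i)-h(s+i)\big).$$
Fix $\kappa$ so small that this limit stays within $3\gamma/4$ of $w_0$. For $|s-s_0|\ge\nu$,
$$\operatorname{Im}g(s+i)\ge N(1-e^{\alpha/N})-\kappa m,$$
and the right side tends to $-\rho+\kappa m$ as $N\to\infty$. So $\overline{g(\mathbb R+i)}\subset G$ for large $N$.

**Step 2.** *For large $n$, the function $\phi_n(\theta)=t_ng(\theta/t_n)$ is $t_n$-admissible.*

Fix $y>\sup|g|+|\rho|+1$. Join $g$ to the constant $iy$ by the path $g+i\mu y$ followed by the path $(1-\mu)g+iy$, where $0\le\mu\le1$. All these functions have nonnegative imaginary part on $\mathbb R$. They map $\mathbb R+i$ into one fixed compact subset of $G$. After rescaling, they join $\phi_n$ to the constant $it_ny$ in $\mathcal P_{t_n}$ for large $n$.

For large $n$, the segment $[it_ny,i]$ misses $\Sigma_{t_n}$, by (W) with $a=\rho-1$ and $Y=2$. So does the segment $[i,z_0]$, by (F2). This proves Step 2.

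Now $\phi_n(i\tau)=-iv\tau+o(\tau)$. Proposition 4 gives $\rho\ge v>\rho$, a contradiction. This proves (ii).

For (iii), part (i) gives $\liminf_{t\downarrow0}\operatorname{dist}(\lambda,\Sigma_t)/t\ge\rho(\lambda)$. If $\rho(\lambda)<\infty$, part (ii) with $s=0$ gives the matching upper bound. ∎

## 6. Completion of the proof of Theorem A

We use the analytic Fredholm theorem [DZ, Appendix C]. It says that a holomorphic family of Fredholm operators on a connected open set, invertible at one point, has a meromorphic inverse whose principal parts have finite rank.

Thus $R(\cdot,it)$ is meromorphic on the component of $\mathbb C\setminus\Sigma_t$ containing $z_0$. Since $L(z,it)^{-1}=1+(z-z_0)R(z,it)$, its poles there are exactly the points of $\sigma(H_{it})$. The next lemma is the usual Aguilar–Combes argument [AC, HS], included to cover our hypotheses.

**Lemma 5.** *Let $0<t<r$. Then $\sigma(H_{it})\cap\Omega_t=\emptyset$, and*
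$$\langle u,R(z,it)u'\rangle=\langle e^{-tA}u,R(z)e^{tA}u'\rangle\qquad(z\in\Omega_t,\ u,u'\in\mathcal D).\tag{6}$$
*If $\lambda$ is uncovered at $t$, then $R(\cdot,it)$ has at most a simple pole at $\lambda$. The space $\mathcal N=\ker(H-\lambda)$ is finite-dimensional and lies in $D(e^{tA})\cap D(e^{-tA})$. Moreover,*
$$\ker L(\lambda,it)=e^{-tA}\mathcal N,\qquad\ker L(\lambda,it)^*=e^{tA}\mathcal N,\tag{7}$$
*and $\lambda\in\sigma(H_{it})$ if and only if $\mathcal N\ne0$.*

*Proof.* For $z$ near $z_0$, $L(z,\theta)$ is invertible on a strip containing $S_t$. The identity $\langle u,R(z,\theta)u'\rangle=\langle e^{-i\bar\theta A}u,R(z)e^{-i\theta A}u'\rangle$ holds for real $\theta$, hence on that strip. Put $\theta=it$ and continue in $z$ to obtain (6). Its right side is holomorphic in $\mathbb C^+$, so there are no poles in $\Omega_t$.

Let $P$ be the orthogonal projection onto $\mathcal N$. For $z=\lambda+i\eta$ and $\eta\downarrow0$, we have $(\lambda-z)R(z)\to P$ strongly. By (6), the pole at $\lambda$ is at most simple. The finite-rank operator $\Pi=\lim_{z\to\lambda}(\lambda-z)R(z,it)$ satisfies
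$$\langle u,\Pi u'\rangle=\langle e^{-tA}u,Pe^{tA}u'\rangle\qquad(u,u'\in\mathcal D).$$
Since $\mathcal D$ is a core for $e^{-tA}$, we get $Pe^{tA}u'\in D(e^{-tA})$ and $\Pi u'=e^{-tA}Pe^{tA}u'$. As $e^{-tA}$ is injective, $P\mathcal D$ is finite-dimensional and so equals $\mathcal N$. Hence $\operatorname{Ran}\Pi=e^{-tA}\mathcal N$. In the same way, $\operatorname{Ran}\Pi^*=e^{tA}\mathcal N$.

From $L(z,it)R(z,it)=Q(it)$ we get $L(\lambda,it)\Pi=0$. Conversely, if $L(\lambda,it)w=0$, then $R(z,it)w=w/(\lambda-z)$, so $\Pi w=w$. Thus $\operatorname{Ran}\Pi=\ker L(\lambda,it)$. The same argument applies to the adjoints. Finally, $\lambda$ is a pole exactly when $\Pi\ne0$. ∎

**Proof of Theorem A.** The implication (b)⇒(a) was proved in §4, and (c)⇒(b) is trivial.

Assume (a). By (W) and (F2), we can choose $\delta$ and $t_1$ so that $W_t$ and the segment $[\lambda+i,z_0]$ miss $\Sigma_t$ for $0<t\le t_1$. Then $W_t\cap\mathbb C^+\subset\Omega_t$ and $\lambda\in W_t$. This gives (c).

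By (6), $\langle e^{tA}u,R(z,it)e^{-tA}u'\rangle$ is the meromorphic continuation of $\langle u,R(z)u'\rangle$ from $W_t\cap\mathbb C^+$ to $W_t$. So $\sigma(H_{it})\cap W_t$ is the set of poles of these continuations, as $u,u'$ range over $\mathcal D$. Since $W_t\subset W_{t_1}$,
$$\sigma(H_{it})\cap W_t\subset\sigma(H_{it_1})\cap W_{t_1}.$$
The fixed set on the right misses $\mathbb C^+$ and a punctured disc about $\lambda$. After decreasing $\delta$ and the range of $t$, the left side is therefore contained in $\{\lambda\}$. Lemma 5 gives the remaining assertions. ∎

## 7. Proof of Theorem D

Choose a small open disc $\Delta$ of radius $\delta$ about $\lambda_0$, with $z_0\notin\overline\Delta$, such that $L_0(z,it)$ is invertible for $z\in\overline\Delta\setminus\{\lambda_0\}$. Here the subscript is the value of $\xi$. Join the upper half of $\Delta$ to $z_0$ by a path in the set $\Omega_t$ belonging to $H(0)$.

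Fredholm operators form an open set. So, for small $\xi$, $L_\xi(z,it)$ is Fredholm on $\overline\Delta$ and on this path. By Lemma 5, for small real $\xi$ the set
$$Z(\xi)=\{z\in\Delta:L_\xi(z,it)\text{ is not invertible}\}$$
misses $\mathbb C^+$, and its real points are exactly the eigenvalues of $H(\xi)$ in $\Delta$.

**Eigenvalues.** Extend $Q_\xi(it)$ holomorphically to small complex $\xi$. The map $z\mapsto(z-z_0)^{-1}$ identifies $Z(\xi)$ with an isolated group of eigenvalues of $Q_\xi(it)$ of finite total multiplicity. Such eigenvalues have convergent Puiseux expansions [K, §§II.1.2 and VII.1.3]. Thus there are $p\ge1$ and finitely many holomorphic germs $f$, each with $f(0)=\lambda_0$, whose values $f(s)$ form the set $Z(s^p)$ for small complex $s$. In particular,
$$\operatorname{Im}f(s)\le0\quad\text{whenever }s^p\in\mathbb R.\tag{8}$$

Suppose that $f$ is real along a sequence of nonzero $s_j\to0$ with $s_j^p\in\mathbb R$. Passing to a subsequence, we have $s_j\in\alpha\mathbb R$ for some $\alpha$ with $\alpha^p=\pm1$. Then $f(\alpha s)=\sum a_ks^k$ has real coefficients.

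For real $s$, the two numbers $f(\alpha e^{\pm i\pi/p}s)$ are complex conjugates, and both satisfy (8). So they are real, which forces $a_k=0$ unless $p$ divides $k$. Hence $f(s)=\mu(s^p)$, where $\mu$ is holomorphic with real coefficients.

Consequently, on a small punctured interval, the eigenvalues of $H(\xi)$ in $\Delta$ are the values of finitely many such functions $\mu$. After removing repetitions and shrinking the interval, these values are pairwise distinct.

**Eigenvectors.** Fix one such $\mu$ and put $T(\xi)=L_\xi(\mu(\xi),it)$. This is a real analytic family of Fredholm operators. There are real analytic vectors $w_1(\xi),\dots,w_k(\xi)$ that are linearly independent near $0$, including at $0$, and span $\ker T(\xi)$ for $\xi\ne0$. Indeed, a Schur complement reduces this claim to matrices, where it follows from the Smith normal form over the ring of convergent power series. Choose $\widetilde w_1,\dots,\widetilde w_k$ in the same way for $T(\xi)^*$. The number $k$ is the same by (7).

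By continuity, $T(0)w_j(0)=0$. By (7), the vectors $\chi_j(\xi)=e^{tA}w_j(\xi)$ are linearly independent elements of $\ker(H(\xi)-\mu(\xi))$, and they form a basis of it for $\xi\ne0$. It remains to show that they are analytic.

For $\xi\ne0$, (7) gives
$$e^{2tA}w_j(\xi)=\sum_l c_{jl}(\xi)\widetilde w_l(\xi).\tag{9}$$
Choose $u_1,\dots,u_k\in\mathcal D$ such that the matrix $(\langle u_n,\widetilde w_l(0)\rangle)$ is invertible. Pairing (9) with $u_n$ gives a linear system for the $c_{jl}$. Its matrix is analytic and invertible near $0$, and its data $\langle e^{2tA}u_n,w_j(\xi)\rangle$ are analytic. So the $c_{jl}$ extend analytically through $0$. Since $e^{2tA}$ is closed, (9) also holds at $0$. Therefore
$$\chi_j=(2\cosh tA)^{-1}\big(w_j+e^{2tA}w_j\big)$$
is real analytic, because $(2\cosh tA)^{-1}$ is bounded.

The Gram–Schmidt process preserves real analyticity. Vectors belonging to different functions $\mu$ are orthogonal for $\xi\ne0$, and by continuity also at $0$. ∎

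## 8. Examples concerning the hypotheses

Let $p=-i\,d/dx$ on $L^2(\mathbb R)$.

1. **The hypotheses are strictly weaker than those of [EMR].** Take the form sum $H=p^2+\delta_0$, and let $A$ generate dilations. Then $H_\theta=e^{-2\theta}p^2+e^{-\theta}\delta_0$ is an analytic family of type (B) near $0$, so (H1) and (H2) hold. Dilations do not preserve $D(H)$.

2. **"Uncovered" cannot be weakened to $\lambda\notin\Sigma_t$.** Take $H=p^2$ and $A=x$. Then $\Sigma_t=\{(k-it)^2:k\in\mathbb R\}$ misses every $\lambda>0$ when $t>0$. However, $B=2p$ and $\rho(\lambda)=-2\sqrt\lambda$.

3. **(H1) cannot simply be dropped.** Take $H=\bigoplus_{n\ge1}n^{-1}\tan(np)$ and $A=\bigoplus_{n\ge1}x$. Since $\operatorname{Im}\tan(n(k-it))\le0$, (H2) holds with $z_0=i$ and any $r$. The formal commutator is $\bigoplus\cos^{-2}(np)\ge1$. Yet the $n$-th summand of $H_{it}$ has norm at most $n^{-1}\coth(nt)\to0$, so $0\in\Sigma_t$ for every $t>0$.

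4. **The endpoint $\tau=t$ must be excluded in C(ii).** For $H=p^2$ with dilations and $z_0=i$, any $r<3\pi/4$ is allowed, and $\Sigma_\tau=e^{-2i\tau}[0,\infty)$. Take $t=\pi/2$. Then $\Sigma_\tau\cap\mathbb R=\{0\}=\{\rho=0\}$ for $0<\tau<t$, while $\Sigma_t=(-\infty,0]$.
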